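\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{Integration of time-varying cocyclic one-forms \\ from a single inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lyons and Yang that a time-varying
cocyclic one-form can be integrated against a group-valued path under a
generalized Young condition. One inequality, obtained by deleting partition
points, yields the boundedness of the Riemann products, their convergence, the
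local estimate and the continuity of the integral. The proof needs neither an
induction on the degree nor a restriction to short intervals, and it gives an
explicit constant.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Since the work of Young \cite{young}, integrals against irregular paths have
been estimated by deleting the points of a partition one at a time, always
choosing a point that is cheap to delete. Lyons \cite{lyons} carried the method
over to the truncated tensor algebra, where Riemann sums become Riemann
products. In \cite{ly} Lyons and Yang recast rough integration as the
integration of a time-varying cocyclic one-form against a group-valued path.
Their framework rests on one existence theorem (Theorem 15 \cite{ly}), which
they apply to the extension theorem, to the rough integral and to dominated
paths. The purpose of this paper is to give a simpler proof of that theorem.

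A proof of such a theorem has three tasks: (1) to bound the Riemann products
uniformly over all partitions, (2) to compare a product with the one-step
approximation, and (3) to compare a product with the product over a refinement.
The first has no counterpart for Riemann sums. It arises because the error made
at one point is multiplied by the products on either side of that point.

In \cite{ly}, tasks (1) and (2) are carried out by induction on the degree,
using the iterated comultiplication. Task (3) is then a second argument, which
telescopes over the intervals of the coarser partition. The theorem of Lyons on
almost multiplicative functionals (Theorem 3.3.1 \cite{lyons}) is also proved
one degree at a time. Feyel, de La Pradelle and Mokobodzki \cite{fpm} work in a
monoid with dyadic partitions. They bound the products on short intervals, pass
to long intervals by doubling, and obtain multiplicativity of the limit from a
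uniqueness argument. Brault and Lejay \cite{bl} adapt an induction of Davie
\cite{davie}, again on a short time horizon, and treat convergence separately.
In the general sewing lemmas of Gerasimovi\v{c}s, Hocquet and Nilssen
\cite{ghn} and of Curry and Manchon \cite{cm}, a bound on the products is a
hypothesis. Even for sums, (2) and (3) are usually two consecutive arguments
(Lemma 4.2 \cite{fh}), and they are so in the short proof for metric groups
given by Friz, Kern and Zorin-Kranich (Section 4 \cite{fkz}).

We carry out all three tasks with one inequality, by means of two observations.

The first is that Young's deletion may be stopped at a prescribed partition $D$
instead of being run down to the end points. When $j$ points outside $D$ remain,
one of them costs at most $\min (2\omega (s,t)/j,\omega _{D})^{\theta }$ to
delete, where $\omega _{D}$ is the mesh of $D$ measured by the control $\omega $.
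Summing over $j$ gives (3), and (2) is the case $D=\{s,t\}$. The second
telescoping argument disappears.

The second is that the products need not be bounded beforehand. Let $B\geq 1$ be
the least number for which the products over subsets of a fixed finite set have
size at most $B^{k}$ in each degree $k$. The error of a deletion has no
component of degree zero, so the factors on its two sides contribute only
$B^{k-1}$. Our inequality therefore gives $B^{k}\leq KB^{k-1}$ for some $k$,
with $K$ independent of the finite set, and so $B\leq K$. This is (1), and the
induction on the degree disappears.

The ingredients are classical. The deletion of points is due to Young, and we
select the point by the counting argument of Theorem 1.16 \cite{lcl}. The
identity (\ref{eq:identity}) for one deletion is the one used in \cite{ly}.
Refinement estimates of the form (\ref{eq:key}) are reached by telescoping in
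\cite{ly} and \cite{cm}. Measuring the component of degree $k$ by its $k$-th
root is the usual homogeneous norm of rough path theory. The contribution of
this paper is the way these are combined in the two observations above, which we
have not found in the literature. None of the cited results is used in the
proof.

\subsection{Cocyclic one-forms}

The definitions in this subsection and the next are those of \cite{ly}. Let
$\mathcal{H}$ and $\mathcal{G}$ be topological groups in Banach algebras
$\mathcal{B}$ and $\mathcal{A}$ respectively, each with the unit, product and
topology of its algebra. Write $L(\mathcal{B},\mathcal{A})$ for the space of
bounded linear maps.

\begin{definition}[Cocyclic One-Form]
A continuous map $\beta :\mathcal{H}\rightarrow L(\mathcal{B},\mathcal{A})$,
written $\beta (a,b):=\beta (a)(b)$, is a cocyclic one-form with values in
$\mathcal{G}$ when, for all $a,b,c\in \mathcal{H}$,
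\begin{equation}
\beta (a,b)\in \mathcal{G}\quad \text{and}\quad
\beta (a,bc)=\beta (a,b)\,\beta (ab,c).  \label{eq:cocycle}
\end{equation}
These one-forms make up the set $B(\mathcal{H},\mathcal{G})$.
\end{definition}

Taking $b=c=1$ in (\ref{eq:cocycle}) shows that $\beta (a,1)=1$.

\subsection{Time-varying cocyclic one-forms}

Let $g\in C([0,T],\mathcal{H})$ and
$\beta :[0,T]\rightarrow B(\mathcal{H},\mathcal{G})$. A partition of $[s,t]$ is
a finite subset $D$ of $[s,t]$ that contains $s$ and $t$, and $|D|$ is the
largest gap between its consecutive points.

\begin{notation}[Riemann Products]
For $s\leq t$, and for a finite set $D=\{t_{0}<\cdots <t_{l}\}\subset [0,T]$,
put
\begin{equation*}
g_{s,t}:=g_{s}^{-1}g_{t},\qquad \mu _{s,t}:=\beta _{s}(g_{s},g_{s,t}),\qquad
\mu ^{D}:=\mu _{t_{0},t_{1}}\mu _{t_{1},t_{2}}\cdots \mu _{t_{l-1},t_{l}}
\in \mathcal{G}.
\end{equation*}
When $D$ is a single point, $\mu ^{D}:=1$.
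\end{notation}

\begin{definition}[Integral]
Whenever the limit along partitions $D$ of $[s,t]$ exists, we set
\begin{equation*}
\int_{s}^{t}\beta _{u}(g_{u})\,dg_{u}:=\lim_{|D|\rightarrow 0}\mu ^{D}.
\end{equation*}
\end{definition}

\section{Construction of the integral}

No structure is required of $\mathcal{B}$ and $\mathcal{H}$. The target algebra
is graded, and we first reduce its grading to one inequality.

\subsection{Algebraic assumptions}

The target is a triple
$(T^{(n)}(\mathcal{V}),\mathcal{G}_{n},\mathcal{P}_{n})$ as in Notation 9
\cite{ly}. Nilpotent Lie groups and Butcher groups are the examples considered
there. We need only the following properties.

$(1)$ $T^{(n)}(\mathcal{V})=\mathbb{R}\oplus \mathcal{V}\oplus \cdots \oplus
\mathcal{V}^{\otimes n}$ is a Banach algebra with unit $1\in \mathbb{R}$, and
the tensor norms satisfy $\Vert x\otimes y\Vert \leq \Vert x\Vert \Vert y\Vert $.

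$(2)$ $\mathcal{P}_{n}$ is a finite set of continuous graded projections
$\sigma $, of degrees $|\sigma |\in \{0,\dots ,n\}$, whose sum is the identity.
The one of degree zero is the projection $\sigma _{0}$ onto $\mathbb{R}$.

$(3)$ For each $\sigma \in \mathcal{P}_{n}$, the component $\sigma (ab)$ is a
sum of at most $\kappa $ terms $\sigma ^{\prime }(a)\otimes \sigma ^{\prime
\prime }(b)$ with $\sigma ^{\prime },\sigma ^{\prime \prime }\in
\mathcal{P}_{n}$ and $|\sigma ^{\prime }|+|\sigma ^{\prime \prime }|=|\sigma |$.
One can take $\kappa :=N(n)+2$, where $N(n)$ is the structural constant of
\cite{ly}.

$(4)$ $\mathcal{G}_{n}$ is a closed group in $T^{(n)}(\mathcal{V})$ on which
$\sigma _{0}=1$.

For the Butcher group, \cite{ly} reads the $\sigma (a)$ as real coordinates and
$\otimes $ in $(3)$ as the product of real numbers. Everything below applies to
that reading as well.

\begin{notation}[Size in Degree $k$]
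For $a\in T^{(n)}(\mathcal{V})$ and $k=0,\dots ,n$, put
$|a|_{k}:=\max_{\sigma \in \mathcal{P}_{n},\,|\sigma |=k}\Vert \sigma (a)\Vert $.
\end{notation}

By $(2)$, $\max_{k}|\cdot |_{k}$ is equivalent to the norm of
$T^{(n)}(\mathcal{V})$. By $(1)$ and $(3)$ we have
$|ab|_{k}\leq \kappa \max_{i+j=k}|a|_{i}|b|_{j}$. Applying this twice gives
\begin{equation}
|aeb|_{k}\leq \kappa ^{2}\max_{i+j+l=k}|a|_{i}\,|e|_{j}\,|b|_{l},\qquad
a,e,b\in T^{(n)}(\mathcal{V}).  \label{eq:product}
\end{equation}

\subsection{Existence of the integral}

\begin{definition}[Control]
A control is a continuous function
$\omega :\{0\leq s\leq t\leq T\}\rightarrow [0,\infty )$ with $\omega (t,t)=0$
and $\omega (s,u)+\omega (u,t)\leq \omega (s,t)$ for $s\leq u\leq t$. For a
partition $D=\{t_{0}<\cdots <t_{l}\}$ we put
$\omega _{D}:=\max_{i}\omega (t_{i},t_{i+1})$.
\end{definition}

A control increases with the interval. By uniform continuity,
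$\omega _{D}\rightarrow 0$ as $|D|\rightarrow 0$.

\begin{condition}[Integrable Condition]
\label{cond}There are a number $M$, a control $\omega $ and an exponent
$\theta >1$ such that, for $k=0,\dots ,n$,
\begin{align}
|\beta _{s}(g_{s},g_{s,t})|_{k}& \leq M, & & 0\leq s<t\leq T,
\label{eq:bounded} \\
|(\beta _{u}-\beta _{s})(g_{u},g_{u,t})|_{k}& \leq \omega (s,t)^{\theta }, & &
0\leq s<u<t\leq T.  \label{eq:young}
\end{align}
\end{condition}

This is Condition 14 \cite{ly}. The case $k=0$ of (\ref{eq:bounded}) forces
$M\geq 1$.

\begin{theorem}[Existence of Integral]
\label{thm}Let $g\in C([0,T],\mathcal{H})$ and
$\beta :[0,T]\rightarrow B(\mathcal{H},\mathcal{G}_{n})$ satisfy Condition
\ref{cond}, and put
\begin{equation*}
c:=\frac{2\kappa ^{2}\theta }{\theta -1},\qquad K:=M+c\,\omega (0,T)^{\theta }.
\end{equation*}
Then the integral exists over every subinterval of $[0,T]$, and
$\int_{0}^{\cdot }\beta _{u}(g_{u})\,dg_{u}\in C([0,T],\mathcal{G}_{n})$. For
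$0\leq s<t\leq T$, every partition $D$ of $[s,t]$ and $k=1,\dots ,n$,
\begin{equation}
\left\vert \int_{s}^{t}\beta _{u}(g_{u})\,dg_{u}-\mu ^{D}\right\vert _{k}\leq
c\,K^{k-1}\,\omega (s,t)\,\omega _{D}^{\theta -1}.  \label{eq:rate}
\end{equation}
In particular, taking $D=\{s,t\}$,
\begin{equation}
\max_{\sigma \in \mathcal{P}_{n}}\left\Vert \sigma \left( \int_{s}^{t}\beta
_{u}(g_{u})\,dg_{u}\right) -\sigma \left( \beta _{s}(g_{s},g_{s,t})\right)
\right\Vert \leq c\,K^{n-1}\,\omega (s,t)^{\theta }.  \label{eq:local}
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm} contains Theorem 15 \cite{ly}, whose constant
$C_{n,\theta ,M,\omega (0,T)}$ can thus be taken to be $cK^{n-1}$. The
continuity of $s\mapsto \beta _{s}$, which is assumed there, is not needed.
\end{remark}

\begin{remark}
The grading enters only through the exponent $k-1$ in (\ref{eq:one}) below. With
a submultiplicative norm alone, a deletion would cost the square of the bound on
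the products, and that cannot be absorbed without a smallness assumption.
\end{remark}

\begin{proof}
Fix a finite set $F\subset [0,T]$, and let $B$ be the least number $\geq 1$ such
that
\begin{equation*}
|\mu ^{P}|_{k}\leq B^{k}\quad \text{for all nonempty }P\subset F\text{ and }
k=0,\dots ,n.
\end{equation*}
It exists because there are finitely many $P$ and $|\mu ^{P}|_{0}=1$.

\textit{The inequality.} Let $D\subset E\subset F$ be partitions of the same
interval $[s,t]$, and let $1\leq k\leq n$. Take $v\in E\setminus D$, with
neighbours $v^{-}<v<v^{+}$ in $E$. By (\ref{eq:cocycle}),
$\mu _{v^{-},v^{+}}=\mu _{v^{-},v}\,\beta _{v^{-}}(g_{v},g_{v,v^{+}})$, and so
\begin{equation}
\mu ^{E}-\mu ^{E\setminus \{v\}}=\mu ^{E\cap [s,v]}\,e\,\mu ^{E\cap [v^{+},t]},
\qquad e:=(\beta _{v}-\beta _{v^{-}})(g_{v},g_{v,v^{+}}).  \label{eq:identity}
\end{equation}
Since $e$ is a difference of two elements of $\mathcal{G}_{n}$, we have
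$|e|_{0}=0$. Hence only terms with $i+l\leq k-1$ count in (\ref{eq:product}),
and (\ref{eq:young}) gives
\begin{equation}
|\mu ^{E}-\mu ^{E\setminus \{v\}}|_{k}\leq \kappa ^{2}B^{k-1}\omega
(v^{-},v^{+})^{\theta }.  \label{eq:one}
\end{equation}
Suppose $E\setminus D$ has $j$ points. The intervals $[v^{-},v^{+}]$ split into
two non-overlapping families, according to the parity of the position of $v$ in
$E$. Therefore $\omega (v^{-},v^{+})\leq 2\omega (s,t)/j$ for some
$v\in E\setminus D$. Also $\omega (v^{-},v^{+})\leq \omega _{D}$, because no
point of $D$ lies strictly between $v^{-}$ and $v^{+}$. Delete this $v$, and
repeat until $D$ is reached. Since
\begin{equation*}
\sum_{j\geq 1}\min (x/j,y)^{\theta }\leq \int_{0}^{\infty }\min (x/r,y)^{\theta
}\,dr=\frac{\theta }{\theta -1}\,x\,y^{\theta -1},\qquad x,y\geq 0,
\end{equation*}
the costs (\ref{eq:one}) add up to
\begin{equation}
|\mu ^{E}-\mu ^{D}|_{k}\leq c\,B^{k-1}\,\omega (s,t)\,\omega _{D}^{\theta -1}.
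\label{eq:key}
\end{equation}

\textit{Absorption.} If $B>1$, then by minimality $B^{k}=|\mu ^{E}|_{k}$ for
some $k\geq 1$ and some $E\subset F$ with end points $s<t$. By
(\ref{eq:bounded}), and (\ref{eq:key}) with $D=\{s,t\}$,
\begin{equation*}
B^{k}\leq M+c\,B^{k-1}\omega (0,T)^{\theta }\leq KB^{k-1}.
\end{equation*}
So $B\leq K$, which is also true if $B=1$. As $F$ was arbitrary, (\ref{eq:key})
holds with $K$ in place of $B$ for all partitions $D\subset E$ of any interval
$[s,t]$.

\textit{The limit.} Comparing two partitions with their union by
(\ref{eq:key}) shows that $\mu ^{D}$ is Cauchy as $|D|\rightarrow 0$. The limit
lies in $\mathcal{G}_{n}$, which is closed. Letting $|E|\rightarrow 0$ in
(\ref{eq:key}) gives (\ref{eq:rate}), and hence (\ref{eq:local}), where the
term $\sigma =\sigma _{0}$ vanishes.

Finally, for a partition $D=\{t_{i}\}$ of $[0,T]$, put
$D_{t}:=(D\cap [0,t])\cup \{t\}$. On each closed interval $[t_{i},t_{i+1}]$ we
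have $\mu ^{D_{t}}=\mu ^{D\cap [0,t_{i}]}\beta _{t_{i}}(g_{t_{i}},g_{t_{i},t})$,
so $t\mapsto \mu ^{D_{t}}$ is continuous. Since
$\omega _{D_{t}}\leq \omega _{D}$, (\ref{eq:rate}) shows that these paths
converge uniformly to $\int_{0}^{\cdot }\beta _{u}(g_{u})\,dg_{u}$ as
$|D|\rightarrow 0$. The integral is therefore continuous.
\end{proof}

\end{document}
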